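\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\G{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}

\title{Ranks and Betti Numbers of Limit Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bridson and Howie proved that a subgroup of a limit group is finitely generated if its first Betti number $n$ is finite. We determine asymptotically how many generators it can need: $\frac12n^2+O(n\log n)$ always suffice, and there are hyperbolic examples that need $\frac12(n-1)(n+2)$. The upper bound uses an extension of the $W$-cycles theorem from free groups to limit groups.
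\end{abstract}

Limit groups, the finitely generated fully residually free groups, are basic to the work of Sela \cite{Se} and of Kharlampovich and Myasnikov \cite{KM} on equations over free groups. Their subgroups are tightly controlled by homology. Write $b_1(S)$ for the dimension of $H_1(S,\Q)$, and $d(S)$ for the {\em rank} of $S$, the least size of a generating set. Bridson and Howie \cite{BH} showed that if $S$ is a subgroup of a limit group and $b_1(S)$ is finite, then $d(S)$ is finite. They also showed that if such an $S$ is non-abelian, then it has finite index in its normaliser.

Sela bounded the depth of the analysis lattice of a limit group in terms of $b_1$ \cite[\S4]{Se}. Louder \cite[\S2]{Lo2} deduced that $d(S)$ is bounded by some function of $b_1(S)$; see also \cite{Lo1,Lo3}. These arguments do not identify the growth of the best such function. Amalgams of free groups of rank $2$ give limit groups with $b_1=n$ and rank $2n-2$, and we know of no earlier examples in which the rank is superlinear.

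Our aim here is to find this growth, and to see how it depends on the position of $S$ in the ambient group. Put
$$\Phi(n,q)=qn-\tfrac12q(q-1)-1.$$

\begin{Thm}\label{upper}
Let $S$ be a subgroup of a limit group $\G$, and suppose that $n=b_1(S)$ is finite and at least $2$. If the image of $H_1(S,\Q)$ in $H_1(\G,\Q)$ has dimension $q$, then
$$d(S)\le \Phi(n,q)+(n-1)\log_2(8n-8).$$
\end{Thm}

(If $b_1(S)\le1$ then $S$ is cyclic.) The term $\Phi(n,q)$ is attained exactly.

\begin{Thm}\label{lower}
For all $n\ge q\ge2$ and every prime $p$, there are a limit group $\G$ and a hyperbolic subgroup $S\subset\G$ such that the image of $H_1(S,\Q)$ in $H_1(\G,\Q)$ has dimension $q$, and
$$d(S)=\Phi(n,q),\qquad H_1(S,\Z)\cong\Z^n\oplus(\Z/p)^{\Phi(n,q)-n}.$$
\end{Thm}

Thus, for $n\ge2$, the largest rank $r(n)$ of a limit group with first Betti number $n$ satisfies
$$0\le r(n)-\tfrac12(n-1)(n+2)\le(n-1)\log_2(8n-8).$$
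In particular, $r(n)\sim\frac12n^2$. The same estimates hold for the largest first Betti number modulo $p$. The upper bound also applies to the normaliser of a non-abelian $S$, since a finite extension of $S$ has first Betti number at most $b_1(S)$. We suspect that $r(n)=\frac12(n-1)(n+2)$, but we have not been able to remove the error term.

The proof of Theorem \ref{upper} needs a bound on the valences of vertices in cyclic splittings. This is supplied by the following result.

\begin{Thm}\label{cycles}
Let $\G$ be a limit group, $A\subset\G$ a maximal abelian subgroup, and $H\subset\G$ a finitely generated non-cyclic subgroup. Then at most $2b_1(H)-2$ double cosets $HgA$ satisfy $H\cap gAg^{-1}\ne1$. This bound is attained for every value $b_1(H)\ge2$.
\end{Thm}

When $\G$ is free, the number of double cosets is at most $b_1(H)$. This is Wise's $W$-cycles conjecture, proved by Helfer and Wise \cite{HW} and by Louder and Wilton \cite{LW}. We borrow from \cite{HW} the use of extremal edges in an ordered Cayley graph of a one-relator group. The use of Gr\"ater's power series to convert such an ordering into linear independence is in the spirit of Jaikin-Zapirain and Linton \cite{JL}.

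In section \ref{tow} we describe the decompositions on which our inductions are based, and in section \ref{spe} we study certain maps to free groups. Theorems \ref{cycles}, \ref{upper} and \ref{lower} are proved in sections \ref{cou}, \ref{ran} and \ref{exa}. The last of these can be read on its own.

\section{Lyndon's group and its towers}\label{tow}

Let $F$ be a non-abelian free group with finite basis $X$, and let $L=F^{\Z[t]}$ be Lyndon's free $\Z[t]$-group. The limit groups are, up to isomorphism, the finitely generated subgroups of $L$ \cite{KM}. We order $\Z[t]$ by the sign of the leading coefficient. The following description of $L$ is due to Myasnikov, Remeslennikov and Serbin.

\begin{thm}\label{mrs}{\em\cite{MR}, \cite[\S\S6--7]{MRS}}
\begin{enumerate}
\item $L$ is the union of a chain $F=E_0\subset E_1\subset\cdots$. To form $E_{n+1}$, one takes a set $U_n$ of generators for the cyclic centralisers of $E_n$, one for each conjugacy class, and for each $u\in U_n$ one amalgamates $A_u=\{u^\alpha:\alpha\in\Z[t]\}\cong\Z[t]$ to $E_n$ along $\<u\>$. The groups $A_u$, for $u\in U=\bigcup U_n$, are malnormal in $L$ and form a system of representatives for its conjugacy classes of maximal abelian subgroups.
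\item The elements of $L$ are reduced words in $X^{\pm1}$ with lengths in $\Z[t]$, those of $F$ being the ordinary reduced words. Each non-trivial element has a first and a last letter. Write $g\circ g'$ for a product in which these letters do not cancel; it is the concatenation of $g$ and $g'$. One can choose $U$ to consist of cyclically reduced words. For $\alpha>0$, the word $u^\alpha$ has length $\alpha|u|$ and the same first and last letters as $u$.
\item Each $g\in E_n$ is a product $p_1\circ\dots\circ p_r$ of {\em pieces}, where a piece is either a letter or a {\em block} $v^\alpha$, with $\alpha$ non-constant and $v\in U_0\cup\dots\cup U_{n-1}$.
\item Any $g,g'\in L$ have a longest common initial segment $y\in L$. That is, $g=y\circ a$ and $g'=y\circ b$, where $a$ and $b$ have no common first letter.
\end{enumerate}
\end{thm}

Fix an expression as in (3) for each $u\in U_n$, regarded as an element of $E_n$. Call a finite set $J\subset U$ {\em closed} if $v\in J$ whenever an element of $J$ has a block $v^\alpha$. Let $J(u)$ be the smallest closed set that contains the bases $v$ of the blocks of $u$. Note that $u\notin J(u)$.

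For closed $J$, the {\em tower} $G_J$ is the subgroup generated by $F$ and the $A_v$ with $v\in J$. Every finitely generated subgroup of $L$ lies in a tower. The map that fixes $G_J$ and is defined recursively for $v\notin J$ by $v^\alpha\mapsto(\text{image of }v)^{\alpha(0)}$ is a retraction $L\to G_J$.

By (1), $L$ is obtained from the free product of $F$ and the $A_u$ by equating each $u^1\in A_u$ with its chosen expression. These amalgamations can be performed in any order in which $J(u)$ precedes $u$. So if $J'$ and $J=J'\sqcup\{v\}$ are closed, then
\begin{equation}\label{amal}
G_J=G_{J'}*_{\<v\>}A_v,
\end{equation}
and $\<v\>=G_{J'}\cap A_v$ is maximal abelian and malnormal in $G_{J'}$. If $J_0\subsetneq J$ are closed, there is such a splitting with $J_0\subset J'$: take $v\in(J\setminus J_0)\cap U_n$ with $n$ maximal.

For a non-trivial finitely generated $H\subset L$ we put $k(H)=b_1(H)-1$. Then $k(H)\ge0$, with equality only if $H$ is cyclic \cite[Lemma 4.1]{BH}. For $u\in U$, let $N(H,u)$ be the number of $H$-conjugacy classes of maximal abelian subgroups of $H$ that are conjugate in $L$ into $A_u$.

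Let $T$ be the Bass--Serre tree of (\ref{amal}). We say that its vertices $gG_{J'}$ have type (i) and that its vertices $gA_v$ have type (ii).

\begin{lemma}\label{dec}
Let $H\subset G_J$ be finitely generated, non-abelian, and not conjugate into $G_{J'}$. Then one of the following holds.
\begin{enumerate}
\item[{\rm(F)}] $H$ is a non-trivial free product $H_1*H_2$, and each subgroup of $H$ that is elliptic in $T$ is conjugate in $H$ into a factor.
\item[{\rm(C)}] The minimal $H$-invariant subtree of $T$ gives a finite graph of groups decomposition of $H$ with infinite cyclic edge groups. Its type (i) vertex groups $H_1,\dots,H_s$ are finitely generated and non-abelian, and the $i$-th of these vertices has valence at most $N(H_i,v)$. Its type (ii) vertex groups have the form $C_w\times\Z^{\rho_w}$, where $C_w$ is the group of every incident edge.
\end{enumerate}
In case {\rm(C)}, let $\ell$ be the first Betti number of the graph, let $\rho=\sum\rho_w$, and let $q_0$ be the dimension of the subspace of $H_1(H,\Q)$ spanned by the images of the $H_i$. Then
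$$\sum k(H_i)+\rho\le k(H),\qquad \ell+\rho\le b_1(H)-q_0,\qquad d(H)\le\sum d(H_i)+\ell+\rho.$$
\end{lemma}

\begin{proof}
$H$ fixes no vertex, so it acts cocompactly on a unique minimal subtree. If an edge of this subtree has trivial stabiliser in $H$, we obtain (F). Otherwise the edge groups are infinite cyclic, and so the vertex groups are finitely generated.

All edges of $T$ at $gA_v$ have stabiliser $g\<v\>g^{-1}$, and $A_v/\<v\>$ is free abelian. This gives the description of the type (ii) groups.

At a type (i) vertex, the stabilisers of distinct edges are distinct conjugates of a malnormal maximal abelian subgroup. Hence distinct $H_i$-orbits of edges give non-conjugate maximal abelian subgroups of $H_i$, which bounds the valence. If $H_i$ were abelian, only one edge at its vertex could have non-trivial stabiliser in $H_i$. That vertex would be a leaf of the minimal subtree, which is impossible.

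The Mayer--Vietoris sequence shows that $b_1(H)-1$ is at least the sum of $b_1-1$ over all the vertex groups. This is the first inequality. The second holds because $H$ has a quotient $\Z^{\ell+\rho}$ in which the $H_i$ die. The third is read off from the usual generating set of a graph of groups.
\end{proof}

By {\em tower induction} for a statement about finitely generated subgroups $H\subset G_J$, we mean induction on $|J|$ and, for fixed $J$, on $b_1(H)$. All of our statements are invariant under conjugation. So the inductive hypothesis covers the case in which $H$ is conjugate into $G_{J'}$, and it applies to the groups $H_i$ in both (F) and (C).

\section{Specialisations}\label{spe}

A family $\tau=(\tau_u)_{u\in U}$ of positive integers determines a retraction $\phi=\phi_\tau:L\to F$, defined recursively by
$$\phi(u^\alpha)=\phi(u)^{\alpha(\tau_u)}.$$
We say that a statement holds {\em for large $\tau$} if it holds whenever all the $\tau_u$ exceed some constant.

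\begin{lemma}\label{red}
Let $g\in L$ be non-trivial. For large $\tau$, the reduced word $\phi(g)$ is non-empty and has the same first and last letters as $g$. In particular, if $g=g_1\circ g_2$, then for large $\tau$ the product $\phi(g_1)\phi(g_2)$ is reduced as written.
\end{lemma}

\begin{proof}
The assertion is clear for letters, and it is inherited by products without cancellation. It passes from $v\in U$ to a block $v^\alpha$, because $v$ is cyclically reduced and $\alpha(\tau_v)$ eventually has the sign of $\alpha$. Now use Theorem \ref{mrs}(3) and induction on the $n$ for which $g\in E_n$.
\end{proof}

\begin{lemma}\label{pow}
For each $u\in U$ and each constant $K$, there is a family $\tau$ with all entries greater than $K$ such that $\phi_\tau(u)$ is not a proper power.
\end{lemma}

\begin{proof}
If $u$ has no blocks, then it lies in $F$ and generates its centraliser there. Otherwise, choose $v\in J(u)\cap U_n$ with $n$ maximal. Then $v$ is the base of a block of $u$, and it does not belong to $J(v')$ for any $v'\in J(u)$.

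Write $u=p_1\circ\dots\circ p_r$. Let $I$ be the set of $i$ for which $p_i$ is a block $v^{\alpha_i}$, and let $\epsilon_i$ be the sign of $\alpha_i$. Put $x_i=p_1\cdots p_{i-1}$ and fix $\beta>3|u|$ in $\Z[t]$. For $i\in I$, Theorem \ref{mrs}(4) gives
$$u^3=y_i\circ a_i,\qquad x_i\circ v^{\epsilon_i\beta}=y_i\circ b_i,$$
where $a_i$ and $b_i$ have no common first letter. Comparing lengths shows that $b_i\ne1$.

Let $\tau$ be large and put $w=\phi(u)$. If $a_i$ were trivial, then $w^3$ would be an initial segment of $\phi(x_i)\phi(v)^{\epsilon_i\beta(\tau_v)}$. By the periodicity lemma of Fine and Wilf, $\phi(x_i^{-1}ux_i)$ would commute with $\phi(v)$. This contradicts Lemma \ref{red}, since $x_i^{-1}ux_i$ does not commute with $v$. So $a_i\neq1$.

Consider the axis of $w$ in the Cayley tree of $F$, which is labelled $\cdots www\cdots$. By a {\em $v$-segment} we mean a translate, by a power of $w$, of the segment from $\phi(x_i)$ to $\phi(x_ip_i)$ for some $i\in I$. The label of the latter segment has period $P=|\phi(v)|$. We have just seen that its maximal extension along the axis with period $P$ ends at the vertex $\phi(y_i)$.

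Fix large values for all the entries of $\tau$ other than $\tau_v$, and let $\tau_v\to\infty$. The $v$-segments become arbitrarily long, while $P$ and the gaps between consecutive $v$-segments stay fixed. Suppose that $w=z^M$ with $M\ge2$. Then $z$ translates the axis and preserves its labelling. For large $\tau_v$, the image under $z$ of a $v$-segment overlaps some $v$-segment in more than $P$ edges, so the two have the same maximal extension of period $P$. Hence
$$z\,\phi(y_i)=w^e\phi(y_j)$$
for some $i,j\in I$ and some integer $e$ with $|e|\le4$.

Thus $z=\phi(g)$, where $g=u^ey_jy_i^{-1}$ belongs to a finite set that is independent of $\tau$. Since $z$ commutes with $w$, Lemma \ref{red} shows that $g$ commutes with $u$, provided that $\tau$ was taken large enough. Then $g\in A_u$, and $z$ is a power of $w$. This is absurd.
\end{proof}

\section{Counting conjugates}\label{cou}

In this section we prove Theorem \ref{cycles}. Most of the work goes into the following case, in which every level of the tower is used in writing $u$.

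\begin{prop}\label{core}
If $u\in U$ and $H\subset G_{J(u)}$ is finitely generated and non-trivial, then $N(H,u)\le b_1(H)$.
\end{prop}

Until this has been proved, we fix $u$ and write $G=G_{J(u)}$. By Lemmas \ref{red} and \ref{pow}, we can choose $\phi=\phi_\tau$ with the following properties:
\begin{itemize}
\item the expressions for $u$ and for the elements of $J(u)$ specialise to cyclically reduced words without any cancellation;
\item their blocks $v^\alpha$ all have $|\alpha(\tau_v)|\ge2$;
\item $w=\phi(u)$ is not a proper power.
\end{itemize}
Then $\phi(v)$ is a proper subword of $w^{\pm1}$ for each $v\in J(u)$.

Let $\La=\<X\mid w\>$, and let $\pi:G\to\La$ be the map induced by $\phi$. By a theorem of Weinbaum \cite{We}, no proper non-empty subword of $w$ is trivial in $\La$. Therefore
\begin{equation}\label{nontriv}
\pi(v)\ne1\quad\text{for all }v\in J(u),
\end{equation}
and a path labelled $w^{\pm1}$ in the Cayley graph of $\La$ traverses no edge twice.

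The group $\La$ is locally indicable \cite{Br}. So it is torsion-free and has a Conradian right-invariant order, which we fix. Let $\Q((\La))$ be the right $\Q\La$-module of formal series with well-ordered support. By \cite[Corollary 1.4]{JLA}, $\Q\La$ has a Hughes-free division ring of fractions $D$. By \cite[Theorem 8.1]{Gr}, with left and right interchanged, the action of $\Q\La$ on $\Q((\La))$ extends to an action of $D$. All that we need is the following consequence: {\em $\Q\La$ lies in a division ring $D$ that embeds in $\Q((\La))$ as a right $\Q\La$-module.}

We regard $D$ as a right $G$-module via $\pi$. For $H\subset G$, let $I_H$ be the augmentation ideal of $\Q H$, and let $\nu(H)$ be the dimension of the left $D$-vector space $D\otimes_{\Q H}I_H$.

\begin{lemma}\label{dim}
$\nu(H)\le b_1(H)$ for every finitely generated $H\subset G$.
\end{lemma}

\begin{proof}
We use tower induction over the closed subsets of $J(u)$. One always has $\nu(H)\le d(H)$, which deals with free groups and abelian groups. Both $\nu$ and $b_1$ are additive on free products, which deals with case (F).

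In case (C), each edge group has non-trivial image in $\La$, by (\ref{nontriv}). Its homology with coefficients in $D$ therefore vanishes. By Mayer--Vietoris, $H_1(H,D)$ is the direct sum of the first homology groups of the vertex groups. For any subgroup $K$ with $\pi(K)\neq1$, the exact sequence
$$0\to H_1(K,D)\to D\otimes_{\Q K}I_K\to D\to0$$
gives $\dim H_1(K,D)=\nu(K)-1$. Hence $\nu(H)-1\le\sum k(H_i)+\rho\le k(H)$.
\end{proof}

Now fix $H$. Let $W$ be the space of series $z=\sum_{\la\in\La}m_\la\la$ with well-ordered support and with coefficients in the permutation module $\Q[H\backslash G]$. It is a right $G$-module, with $(m\la)g=(mg)(\la\pi(g))$. We abbreviate $\la\pi(g)$ to $\la g$, and we write operators on the right. For $z\neq0$, let $\min z$ be the least element of the support of $z$.

\begin{lemma}\label{inv}
If $\pi(g)\neq1$, then $g-1$ acts bijectively on $W$. If $\min z=\la$, then $\min z(g-1)=\min\{\la,\la g\}$.
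\end{lemma}

\begin{proof}
The formula holds because $\min zg=\la g\ne\la$, and it implies injectivity. Given $z\in W$, write $z=z_++z_-$, where $\la g>\la$ on the support of $z_+$ and $\la g<\la$ on the support of $z_-$. The map $(\la,i)\mapsto\la g^i$ on $\mathrm{supp}(z_+)\times\N$ is strictly increasing in each variable. So it has well-ordered image and finite fibres. The same applies to $z_-$ and $g^{-1}$. Hence $-\sum_{i\ge0}z_+g^i+\sum_{i\ge1}z_-g^{-i}$ is an element of $W$, and it is a preimage of $z$.
\end{proof}

We next extend the Fox derivative from $F$ to $G$. That is, we define linear maps $\delta(g):W\to W^X$ that satisfy
$$\delta(gg')=\delta(g)+g\,\delta(g').$$
For $x\in X$, let $\delta(x)$ be the inclusion of the $x$-th coordinate. This determines $\delta$ on $F$. Suppose that $\delta$ has been defined on the factor $G_{J'}$ of a splitting (\ref{amal}), where $J\subset J(u)$. Using (\ref{nontriv}) and Lemma \ref{inv}, put
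$$\delta(a)=(a-1)(v-1)^{-1}\delta(v)\qquad(a\in A_v).$$
This is a derivation on $A_v$ that agrees with the given one on $\<v\>$. So the two extend to the amalgam.

An element of $W^X$ is a series indexed by $\La\times X$, the set of edges of the Cayley graph of $\La$. We order this set lexicographically, and we use $\min$ as before.

\begin{lemma}\label{inj}
The map $\delta(u):W\to W^X$ is injective.
\end{lemma}

\begin{proof}
For a non-empty reduced word $\omega$, let $\mu(\la,\omega)$ be the least edge on the path that starts at $\la$ and is labelled $\omega$. The order on $\La$ is right-invariant, so $\mu(\la,\omega)$ is a strictly increasing function of $\la$. Call $g\in G$ {\em good} if $\phi(g)\ne1$ and, for every $z\ne0$, the series $z\delta(g)$ is non-zero and satisfies
$$\min z\delta(g)=\mu(\min z,\phi(g)).$$
We prove by induction that the elements of $J(u)\cup\{u\}$ are good. The elements of $X$ are good. Inverses of good elements are good, because $\delta(g^{-1})=-g^{-1}\delta(g)$.

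\smallskip
\noindent{\em Claim: If $v\in J(u)$ is good and $M=\alpha(\tau_v)>0$, then $a=v^\alpha$ is good.}

Let $\min z=\la$ and put $z'=z(a-1)(v-1)^{-1}$. We have $\pi(a)=\pi(v)^M\ne1$. So Lemma \ref{inv} shows that $z'\ne0$ and that $\la'=\min z'$ satisfies
$$\min\{\la',\la'v\}=\min\{\la,\la v^M\}.$$
The left side is strictly increasing in $\la'$, so this equation has at most one solution. The sequence $(\la v^i)$ is monotone, so the solution is $\la'=\min_{0\le i<M}\la v^i$. Hence
$$\min z\delta(a)=\min z'\delta(v)=\min_{0\le i<M}\mu(\la v^i,\phi(v))=\mu(\la,\phi(v)^M),$$
as claimed.
\smallskip

Finally, let $g=p_1\circ\dots\circ p_r$ be the chosen expression for an element of $J(u)\cup\{u\}$. By induction and the Claim, its pieces are good. We have
$$z\delta(g)=\sum_i(zp_1\cdots p_{i-1})\,\delta(p_i).$$
Consider the path labelled $\phi(g)$ that starts at $\min z$. The leading term of the $i$-th summand lies at the least edge of the portion labelled $\phi(p_i)$. These portions have no edge in common, because $\phi(g)$ is a subword of $w^{\pm1}$. So the leading terms cannot cancel, and $g$ is good.
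\end{proof}

\noindent{\em Proof of Proposition \ref{core}.}
Take pairwise non-conjugate maximal abelian subgroups $B_1,\dots,B_m$ of $H$ that are conjugate in $L$ into $A_u$. The retraction $L\to G$ sends $A_u$ to $\<u\>$. Hence each $B_i$ is generated by an element $h_i=g_iu^{n_i}g_i^{-1}$ with $g_i\in G$ and $n_i\ge1$. The cosets $Hg_iu^j$, for $1\le i\le m$ and $0\le j<n_i$, are all distinct.

Let $\iota:D\to W$ be the embedding $D\to\Q((\La))$ followed by multiplication of each coefficient by the trivial coset $H$. This map is $H$-equivariant. Since $\delta$ is a derivation, there is an additive map
$$D\otimes_{\Q H}I_H\to W^X,\qquad d\otimes(h-1)\mapsto\iota(d)\delta(h).$$
Suppose that $\sum d_i\otimes(h_i-1)=0$. We have
$$\delta(h_i)=(1-h_i)\delta(g_i)+g_i(1+u+\dots+u^{n_i-1})\delta(u),$$
and $h_i$ fixes $\iota(d_i)$ because $\pi(h_i)=1$. So $\delta(u)$ kills
$$z=\sum_i\iota(d_i)\,g_i(1+u+\dots+u^{n_i-1}).$$
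By Lemma \ref{inj}, $z=0$. The component of $z$ at the coset $Hg_i$ is the image of $d_i\pi(g_i)$ in $\Q((\La))$, so every $d_i$ is zero. Thus the elements $1\otimes(h_i-1)$ are linearly independent over $D$, and $m\le\nu(H)\le b_1(H)$.\hfill$\square$

\begin{prop}\label{count}
$N(H,u)\le\max\{1,2k(H)\}$ for every $u\in U$ and every non-trivial finitely generated $H\subset L$.
\end{prop}

\begin{proof}
We use tower induction over the closed sets $J\supset J(u)$, starting from Proposition \ref{core}. The abelian case is trivial. If $J\ne J(u)$, choose a splitting (\ref{amal}) with $J(u)\subset J'$. The retraction $L\to G_J$ sends $A_u$ to $A_u$ if $u\in J$, and to $\<u\>$ if not. Either image is elliptic in $T$. Hence so is every subgroup of $H$ that is conjugate in $L$ into $A_u$.

In case (F) it follows that
$$N(H,u)\le N(H_1,u)+N(H_2,u)\le2k(H_1)+2k(H_2)+2=2k(H).$$
In case (C), let $B$ be one of the subgroups counted by $N(H,u)$. After conjugating in $H$, either $B$ lies in some $H_i$, or it is a type (ii) vertex group and so contains an edge group. In both cases a conjugate of $B$ meets some $H_i$ in a maximal abelian subgroup of $H_i$. This intersection determines that conjugate, because commutation is transitive on non-trivial elements. Therefore
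$$N(H,u)\le\sum N(H_i,u)\le2\sum k(H_i)\le2k(H).$$
\end{proof}

\noindent{\em Proof of Theorem \ref{cycles}.}
Embed $\G$ in $L$. Then $A$ is conjugate into some $A_u$. Each non-trivial intersection $H\cap gAg^{-1}$ is maximal abelian in $H$. Since $A$ is malnormal in $\G$, distinct double cosets give intersections that are not conjugate in $H$. So Proposition \ref{count} gives the bound.

To see that it is sharp, let $c=x^2yx^2y^{-1}$, which is not a proper power in the free group $\<x,y\>$. Let $\G=\<x,y,h\mid[h,c]\>$ and $A=\<x\>$. Let $H$ be generated by the $2k$ elements $gxg^{-1}$, where $g\in\{h^i,h^iy:0\le i<k\}$. The exponent sums of $h$ and $y$ vanish on $H$ and $A$, so they distinguish the $2k$ double cosets $HgA$. The relations $h^ich^{-i}=c$, for $0<i<k$, show that $b_1(H)\le k+1$. The bound just proved forces equality.\hfill$\square$

\section{Bounding the rank}\label{ran}

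We restate the result to be proved.

\medskip\noindent{\bf Theorem 1}
{\em Let $S$ be a subgroup of a limit group $\G$, and suppose that $n=b_1(S)$ is finite and at least $2$. If the image of $H_1(S,\Q)$ in $H_1(\G,\Q)$ has dimension $q$, then $d(S)\le \Phi(n,q)+(n-1)\log_2(8n-8)$.}
\medskip

The idea is that a level of the tower can contribute generators to $S$ in two ways. In the first, it creates a new class in the image of $S$ in $H_1(L,\Q)$, and this leaves less room for the levels above it. In the second, it joins several vertex groups together, and Proposition \ref{count} lets us charge the new generators to the smaller ones.

For integers $k,q\ge0$, put $\psi_0(k)=2k$ and $\psi_i(k)=\max\{k+1-i,0\}$ for $i\ge1$, and define
$$B(k,q)=2k+k\log_2k+\sum_{0\le i<q}\psi_i(k),$$
with $0\log_20=0$. This function is non-decreasing in both variables, and $B(k+1,q)\ge B(k,q)+2$. Each $\psi_i$ is superadditive. Also
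$$(x+y)\log_2(x+y)\ge x\log_2x+y\log_2y+2y\qquad(x\ge y\ge0),$$
by concavity of the binary entropy function. Hence, if $k_1\ge\dots\ge k_s\ge0$, then
\begin{equation}\label{super}
\sum_{i=1}^s B(k_i,q)+2\sum_{i=2}^sk_i\le B(k_1+\dots+k_s,q).
\end{equation}

For $H\subset L$, let $q(H)$ be the dimension of the image of $H_1(H,\Q)$ in $H_1(L,\Q)$.

\begin{prop}\label{main}
If $H\subset L$ is finitely generated and not cyclic, then $d(H)\le B(k(H),q(H))$.
\end{prop}

\begin{proof}
We use tower induction. Write $k=k(H)$, $q=q(H)$ and $k_i=k(H_i)$. If $H$ is free or abelian, then $d(H)=k+1\le2k$.

In case (F), we have $d(H_i)\le B(k_i,q)+1$, whether or not $H_i$ is cyclic. Since $k=k_1+k_2+1$, it follows that
$$d(H)\le B(k_1+k_2,q)+2\le B(k,q).$$

In case (C), number the $H_i$ so that $k_1\ge\dots\ge k_s$. Let $q'$ be the dimension of the subspace of $H_1(L,\Q)$ spanned by their images. Then $q(H_i)\le q'\le q$, and $q'\le q_0$. By induction and Lemma \ref{dec},
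\begin{equation}\label{step}
d(H)\le\sum B(k_i,q')+\ell+\rho.
\end{equation}
Let $\eta:G_J\to A_v/\<v\>$ be the homomorphism that kills $G_{J'}$ and is the quotient map on $A_v$. Its target is free abelian, it kills every $H_i$, and it extends to $L$ by means of the retraction.

Suppose first that $\eta(H)\ne0$. Then $q\ge q'+1$. By Lemma \ref{dec},
$$\ell+\rho\le k+1-q'\le\psi_{q'}(k).$$
So (\ref{super}) and (\ref{step}) give
$$d(H)\le B(k,q')+\psi_{q'}(k)=B(k,q'+1)\le B(k,q).$$

Now suppose that $\eta(H)=0$. Then $\rho=0$. The function $gG_{J'}\mapsto\eta(g)$ on the type (i) vertices of $T$ is $H$-invariant, and it takes distinct values on the distinct neighbours of any type (ii) vertex. So the graph of groups has no multiple edges. Let $e_i$ be the valence of its $i$-th type (i) vertex, and let $s'$ be the number of its type (ii) vertices. Then $e_1\le s'$, and Proposition \ref{count} gives $e_i\le N(H_i,v)\le2k_i$. Hence
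$$\ell=\sum_{i=1}^se_i-s-s'+1\le\sum_{i=2}^se_i\le2\sum_{i=2}^sk_i.$$
By (\ref{super}) and (\ref{step}), $d(H)\le B(k,q')\le B(k,q)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{upper}.}
By \cite[Theorem 2]{BH}, $S$ is finitely generated. Embed $\G$ in $L$ and put $k=n-1$. Since $q(S)\le q$, we have $d(S)\le B(k,q)$. For $1\le q\le n$,
$$B(k,q)=4k+k\log_2k+\sum_{i=1}^{q-1}(n-i)=\Phi(n,q)+k\log_2(8k).$$
For $q=0$, we have $B(k,0)=2k+k\log_2k\le-1+k\log_2(8k)$.\hfill$\square$
\medskip

The logarithm comes only from the case $\eta(H)=0$ in Proposition \ref{main}. We do not know whether it is needed.

\section{Subgroups of large rank}\label{exa}

In this section we prove Theorem \ref{lower}. The ambient group is a tower of centraliser extensions, and $S$ is generated by a triangular array of conjugates of its generators. Each row of the array supplies stable letters that identify the classes of the previous row in rational homology, but not in homology modulo $p$.

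Let $\G_0$ be free on $a,b$. For $j\ge1$, let
$$\G_j=\<\G_{j-1},s_j\mid[s_j,w_j]=1\>,$$
where, writing $h=s_1$ and $y_j=hs_j$ for $j\ge2$, we take
$$w_1=a^pb^p,\qquad w_2=a^pb^{2p},\qquad w_j=y_{j-1}^pa^p\quad(j\ge3).$$
The abelianisation of $\G_j$, for $j\geq1$, is free on $a,b,h,y_2,\dots,y_j$.

\begin{lemma}\label{ice}
Each $\G_j$ is a limit group, and each of its non-cyclic abelian subgroups is conjugate into $\<w_i,s_i\>$ for some $i\le j$.
\end{lemma}

\begin{proof}
By induction and the standard properties of extensions of centralisers \cite{MR}, it is enough to show that $w_j$ generates its centraliser in $\G_{j-1}$.

We have $w_j=x^py^p$ for non-commuting elements $x,y$. (For $j\ge3$, the retraction onto $\G_1$ sends $y_{j-1}$ to $h$, which does not commute with $a$.) By the theorem of Lyndon and Sch\"utzenberger \cite{LS}, such a product is not a proper power in a free group. Since $\G_{j-1}$ is residually free, $w_j$ is not a proper power in it.

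It remains to check that $w_j$ is not conjugate into $\<w_i,s_i\>$ for $i<j$, and we do this in the abelianisation. There, no $w_i$ involves $h$, while every $s_i$ does. So $w_j$ would have to be a multiple of $w_i$, and it is not.
\end{proof}

Put $k=n-1$ and $m=q-1$, so that $1\le m\le k$. Let $\G=\G_m$, and write $g^{[i]}=h^igh^{-i}$. Define
$$S_1=\<a^{[i]},b^{[i]}:0\le i<k\>,\qquad S_j=\<S_{j-1},\,y_j^{[i]}:0\le i\le k-j\>\quad(2\le j\le m),$$
and let $S=S_m$. Note that $S_j\subset\G_j$, and that $w_j^{[i]}$ is a word in the generators of $S_{j-1}$ for $j\ge2$ and $0\le i\le k-j+1$.

Let $\chi:\G\to\Z$ send $h$ to $1$ and kill $a$, $b$ and the $y_j$. Then $\chi$ kills $S$ and every $w_j$.

\begin{lemma}\label{pres}
On the given generators, $S$ has the defining relations
$$w_1^{[i]}=w_1^{[i+1]}\quad(0\le i\le k-2),$$
$$y_j^{[i]}\,w_j^{[i]}\,(y_j^{[i]})^{-1}=w_j^{[i+1]}\quad(2\le j\le m,\ 0\le i\le k-j).$$
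\end{lemma}

\begin{proof}
The groups $h^i\G_0h^{-i}$ stabilise consecutive vertices on the axis of $h$ in the Bass--Serre tree of $\G_1$. By the normal form theorem, those with $0\le i<k$ generate their amalgam along $\<w_1\>$. This gives the presentation of $S_1$.

For $j\ge2$ we have $y_j^{[i]}=h^{i+1}s_jh^{-i}$, so the stated relations hold. We must show that $S_j$ is the corresponding multiple HNN extension of $S_{j-1}$. Take a word in $S_{j-1}$ and the letters $(y_j^{[i]})^{\pm1}$ that contains at least one of these letters and is trivial in $\G_j$. Apply Britton's Lemma to the stable letter $s_j$. It shows that, for some $g\in S_{j-1}$, the word has either
\begin{itemize}
\item a subword $y_j^{[i]}g(y_j^{[i']})^{-1}$ with $h^{-i}gh^{i'}\in\<w_j\>$, or
\item a subword $(y_j^{[i]})^{-1}gy_j^{[i']}$ with $h^{-i-1}gh^{i'+1}\in\<w_j\>$.
\end{itemize}
Applying $\chi$ gives $i=i'$. So $g$ lies in $\<w_j^{[i]}\>$ in the first case, and in $\<w_j^{[i+1]}\>$ in the second. In either case the word is not reduced in the multiple HNN extension.
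\end{proof}

\noindent{\em Proof of Theorem \ref{lower}.}
The number of generators in Lemma \ref{pres} is
$$2k+\sum_{j=2}^m(k-j+1)=\Phi(n,q).$$
The free abelian group on these generators has a basis consisting of
$$e_{1,i}=a^{[i]}+b^{[i]},\qquad e_{2,i}=a^{[i]}+2b^{[i]}\qquad(0\le i<k),$$
$$e_{j,i}=y_{j-1}^{[i]}+a^{[i]}\qquad(3\le j\le m+1,\ 0\le i\le k-j+1).$$
The abelianised relators are the elements $p(e_{j,i+1}-e_{j,i})$, for $j\le m$ and all consecutive pairs in the $j$-th row. Each of the first $m$ rows therefore contributes one summand $\Z$ to $H_1(S,\Z)$, and otherwise contributes summands $\Z/p$. The last row contributes $\Z^{k-m+1}$. Hence
$$H_1(S,\Z)\cong\Z^n\oplus(\Z/p)^{\Phi(n,q)-n}.$$
This group needs $\Phi(n,q)$ generators, so $d(S)=\Phi(n,q)$. The image of $H_1(S,\Q)$ in $H_1(\G,\Q)$ has basis $a,b,y_2,\dots,y_m$, and so has dimension $q$.

Finally, $\chi(s_i)=\pm1$, so $\ker\chi$ meets each conjugate of $\<w_i,s_i\>$ in a cyclic group. By Lemma \ref{ice}, $S$ contains no copy of $\Z^2$. A limit group with this property is hyperbolic \cite[\S4]{Se}.\hfill$\square$

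\end{document}
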